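\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Local exponents of lattice Green functions\\ and monodromy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal differential equation of a lattice Green function through the monodromy at infinity of its Laurent polynomial. For the face-centred cubic lattice of any dimension, we determine the local exponents at the origin and all true singular points. For nearest-neighbour walks on arbitrary lattices, we show that the last self-adjoint factor of the equation has order equal to the dimension. This proves three conjectures of Zenine, Hassani and Maillard.
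\end{abstract}

\section{Introduction}\label{sec:1}

This paper is concerned with the singularities of the differential equations satisfied by lattice Green functions. The origin of such an equation corresponds to the value $\infty$ of a Laurent polynomial. We will construct the Jordan blocks of the monodromy around this value one by one, and read off the local exponents from them.

Let us first recall the objects in question. Let $f$ be a Laurent polynomial in $x_1,\ldots,x_d$ ($d\geq 3$) with non-negative coefficients. We call $f$ \emph{admissible} if its Newton polytope is $d$-dimensional and the origin is the only lattice point in its interior. The nearest-neighbour walk on any lattice whose minimal vectors span $\RR^d$ gives such an $f$, since the interior points of the convex hull of the minimal vectors are shorter than these vectors. Denote by $a_n$ the constant term of $f^n$. The lattice Green function of $f$ is
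\begin{equation}
G(z)=\sum_{n\geq 0}a_nz^n .
\end{equation}
We denote by $L$ a non-zero operator of minimal order in $\CC(z)\langle\partial_z\rangle$ such that $LG=0$.

For the simple cubic, body-centred cubic and diamond lattices, these equations are well understood (see Guttmann \cite{Gu}). The difficult classical case is the face-centred cubic (fcc) lattice, for which
\begin{equation}\label{eq:fcc}
f=\sum_{1\leq i<j\leq d}c_ic_j,\qquad c_i=\frac{x_i+x_i^{-1}}{2}.
\end{equation}
The case $d=3$ was solved by Joyce \cite{Jo}. Equations for $d=4$ and $d=5$ were found by Guttmann and Broadhurst (see \cite{Gu}), and Koutschan \cite{Kou} proved those for $d=4,5,6$ by creative telescoping. Zenine-Hassani-Maillard \cite{ZHM} guessed the equation for $d=7$ from a long series and formulated conjectures for general $d$. Hassani-Koutschan-Maillard-Zenine \cite{HKMZ} tested them on guessed equations up to $d=12$. The variable used in these papers is $x=\binom d2z$. Our first result is the pattern of exponents conjectured in \cite[Section 7.1]{ZHM}.

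\begin{theorem}\label{thm:1}
For the fcc lattice of dimension $d\geq 3$, the indicial polynomial of $L$ at $z=0$ is, up to a constant,
\begin{equation}
s^d\prod_{1\leq j\leq (d-3)/2}(s-j)^{d-2j-2}.
\end{equation}
The monodromy around $z=0$ is unipotent, and its Jordan blocks have the sizes $d$ and $d-2j-2$ $(1\leq j\leq (d-3)/2)$.
\end{theorem}

\noindent Namely, each Jordan block carries exactly one exponent, and the smaller blocks carry the larger exponents. The sum of the multiplicities is the order predicted in \cite{ZHM}.

Next consider the other singular points. For integers $r$ and $a$ such that
\begin{equation}\label{eq:pairs}
0\leq r\leq d,\quad r\neq 1,\quad 0\leq a\leq d-r,\quad a\equiv d-r \pmod 2,
\end{equation}
we set
\begin{equation}
\xi(r,a)=\frac{a^2}{2(1-r)}-\frac{d-r}{2}.
\end{equation}
These numbers were obtained in \cite{ZHM} from the Landau conditions, which only provide candidates for singular points. The following theorem shows, as conjectured there, that the list is complete and that no candidate is superfluous.

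\begin{theorem}\label{thm:2}
For the fcc lattice of dimension $d\geq 3$, the monodromy of $L$ around each point $z=1/\xi(r,a)\in\PP^1$ is non-trivial. At every other point of $\CC^*$, all solutions of $L$ are holomorphic.
\end{theorem}

Our last result holds for all lattices. Suppose that $L$ is irreducible and equivalent to its adjoint $L^*$. Then there is an operator $L_1$ with $\ord L_1<\ord L$, unique up to a constant, which maps the solutions of $L$ onto those of $L^*$. Set $L_0=L$ and perform the Euclidean divisions
\begin{equation}\label{eq:euclid}
L_{i-1}=U_iL_i+L_{i+1}\quad (1\leq i\leq k),\qquad L_{k+1}=0.
\end{equation}
Boukraa-Hassani-Maillard-Weil \cite{BHMW} showed that the quotients $U_i$ are self-adjoint up to sign, and called the resulting expression of $L$ its canonical decomposition. For the fcc lattice, it was conjectured in \cite{ZHM} that the last factor $U_k$ has order $d$. This was checked for $d\leq 9$ (see \cite[Section 4]{HKMZ}).

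\begin{theorem}\label{thm:3}
For any admissible $f$, the operator $L$ is irreducible and equivalent to its adjoint, and the last factor $U_k$ of its canonical decomposition has order $d$.
\end{theorem}

\noindent We do not determine the orders of the other factors $U_i$. Nor do we compute the exceptional exponents at $z=-2/(d-1)$ which were observed in \cite{HKMZ} for the fcc lattices of odd dimension.

The plan of the paper is the following. In Section \ref{sec:2} we realize $G$ as a period and pass to its Fourier transform. In Section \ref{sec:3} we construct the largest Jordan block by means of the Newton polytope and prove Theorem \ref{thm:3}. In Section \ref{sec:4} we separate the variables in \eqref{eq:fcc} by the Gaussian transformation of Hubbard and Stratonovich \cite{Hu}. This leads to a symmetric power of a connection of rank three. It plays the role that symmetric powers of the Bessel connection play in Fres\'an-Sabbah-Yu \cite{FSY} and Maennel-Vanhove \cite{MV}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:5} and \ref{sec:6} respectively.

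\section{Preliminaries on periods and Fourier transforms}\label{sec:2}

In this section $f$ is any admissible Laurent polynomial. We identify the Weyl algebra $D=\CC[w]\langle\partial_w\rangle$ with $\CC[\sigma]\langle\partial_\sigma\rangle$ by $\sigma=\partial_w$ and $\partial_\sigma=-w$. On series in $z$ and $\log z$ we set $N=\partial/\partial(\log z)$, and similarly for $\sigma$. Up to the factor $2\pi i$, this is the logarithm of the unipotent part of the monodromy. The \emph{order} of an element of $\CC[[z]][\log z]$ is the smallest power of $z$ which occurs in it. We will use the following two known theorems.

\begin{theorem}\label{thm:hodge}
Let $p\colon\mathcal Y\to\CC$ be a non-constant projective morphism from a smooth variety of dimension $d$, and let $\VV$ be the local system of the $(d-1)$-st cohomology groups of its smooth fibers.
\begin{enumerate}
\item {\rm (Deligne \cite{De})} $\VV$ is a direct sum of irreducible local systems, each of which is a complex subvariation of Hodge structure.
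\item {\rm (Saito \cite{Sai}, Koll\'ar \cite{Kol})} The regular holonomic module $\mathcal H^0p_+\mathcal O_{\mathcal Y}$ is the direct sum of the minimal extension of $\VV$ and a module with finite support. The classes of regular $d$-forms on $\mathcal Y$ lie in the first summand.
\item {\rm (Schmid \cite{Sc})} For the monodromy of $\VV$ at infinity we have $N^d=0$ and $\rk N^{d-1}\leq h^{d-1,0}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Ma}, \cite{Sab}; see also \cite[Appendix]{MT}}]\label{thm:fourier}
Let $M$ be a $D$-module which is regular holonomic in the variable $w$, including at $w=\infty$. Then in the variable $\sigma$ it has no singular point in $\CC^*$ and is regular at $\sigma=0$. Its rank in $\sigma$ is the sum of the dimensions of its vanishing cycles at the points $w\in\CC$. Its rank in $w$ is the dimension of its vanishing cycles at $\sigma=0$.
\end{theorem}

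Set $T=(\CC^*)^d$, $\omega=dx_1\wedge\cdots\wedge dx_d/(x_1\cdots x_d)$, $z=1/w$ and
\begin{equation}
P(w)=zG(z),\qquad \wh G(\sigma)=\sum_{n\geq 0}a_n\frac{(-\sigma)^n}{n!}.
\end{equation}
The Gauss-Manin system of $f$ is
\begin{equation}
\mathcal G=\Omega^d(T)[\sigma]\big/(d-\sigma\,df\wedge)\,\Omega^{d-1}(T)[\sigma],
\end{equation}
on which $\partial_\sigma$ acts by $\partial/\partial\sigma-f$. Take a smooth projective compactification $X$ of $T$ such that $f$ extends to a morphism $X\to\PP^1$ whose fiber over $\infty$ has normal crossings. Let $\mathcal Y$ be the inverse image of $\CC$, let $Y_w$ be the fiber over $w$, and define $\VV$ as in Theorem \ref{thm:hodge}.

\begin{proposition}\label{prp:simple}
The form $\omega$ is regular on $\mathcal Y$, and $\omega_w=\omega/df$ spans $H^{d-1,0}(Y_w)$ for generic $w$. Moreover we have the following.
\begin{enumerate}
\item $\omega_w$ is a section of an irreducible summand $\MM$ of $\VV$, and the periods of $w\omega_w$ identify $\MM^*$ with the local system of solutions of $L$. In particular $L$ is irreducible and Fuchsian.
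\item The elements $P$, $\wh G$ and $[\omega]\in\mathcal G$ have the same annihilator $\mathcal I\subset D$, and $M=D/\mathcal I$ is the minimal extension of $\MM$.
\item The exponents of $L$ at $z=0$ are non-negative rational numbers.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor of $X$. After a monomial change of coordinates, we may assume that $\ord_Ex_i=0$ for $i\geq 2$. Then $\omega$ has at most a simple pole along $E$. Its residue is non-zero only if $\ord_Ex_1\neq 0$ and $x_2,\ldots,x_d$ are algebraically independent on $E$. In that case $\ord_Ef$ is the minimum of the orders of the monomials of $f$, which is negative because the origin is an interior point. Hence $\omega$ is regular on $\mathcal Y$.

Let $Z$ be the closure of $\{f=w\}$ in a smooth projective toric variety whose fan refines the dual fan of the Newton polytope. For generic $w$, the space $H^{d-1,0}(Y_w)$ embeds into the space of sections of the dualizing sheaf of $Z$. By adjunction, the latter has a basis indexed by the interior lattice points (see \cite{DK}). So $h^{d-1,0}=1$, and by Theorem \ref{thm:hodge} (i) the form $\omega_w$ lies in one irreducible summand $\MM$.

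For $|w|\gg 0$, $(2\pi i)^dP(w)$ is the integral over the compact torus of $\omega/(w-f)$, which is regular on $X\setminus Y_w$. The map $H^d(X;\QQ)\to H^d(T;\QQ)$ vanishes, since the target has weight $2d$. Hence the compact torus is homologous in $X\setminus Y_w$ to the tube over a rational cycle of $Y_w$. Thus $P$ is a non-zero period of $\omega_w$, and (i) follows.

By Theorem \ref{thm:hodge} (ii), the class of $\omega$ in the direct image of $\mathcal O_{\mathcal Y}$ generates the minimal extension of $\MM$, which is a simple $D$-module. The period above and the restriction to $T$ are $D$-linear maps sending this class to $P$ and to $[\omega]\in\mathcal G$. The map which takes $g\omega\in\mathcal G$ to the constant term of $ge^{-\sigma f}$ is $D$-linear and sends $[\omega]$ to $\wh G\neq 0$. This proves (ii).

Finally, $w\omega_w=\omega/d\log f$ is a relative logarithmic form near the fiber over $\infty$. By Steenbrink \cite{St} it is a section of the canonical extension whose residue has eigenvalues in $[0,1)\cap\QQ$. This gives (iii).
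\end{proof}

Let $V$ be the space of solutions of $L$ near $z=0$, and $\wh V$ that of the solutions of $\mathcal I$ near $\sigma=0$. Denote by $\Phi_w$ the local monodromy of $\MM$ at $w\in\CC$ and by $\wh\Phi$ the monodromy of $\wh V$. The module $M$ is simple and has non-zero rank in both variables, so it is a minimal extension in both. Therefore Theorem \ref{thm:fourier} gives
\begin{equation}\label{eq:ranks}
\dim V=\rk(\wh\Phi-\id),\qquad \dim\wh V=\sum_{w\in\CC}\rk(\Phi_w-\id).
\end{equation}

\begin{lemma}\label{lem:laplace}
There is a linear isomorphism $\mathcal L\colon\CC[[\sigma]][\log\sigma]\to\CC[[z]][\log z]$ which preserves orders, commutes with $N$ and sends $\sigma^n$ to $(-1)^nn!z^n$, such that $\mathcal LNu\in V$ for every $u\in\wh V\cap\CC[[\sigma]][\log\sigma]$.
\end{lemma}

\begin{proof}
Define $\beta\colon\CC((z))[\log z]\to\CC((\sigma))[\log\sigma]$ termwise by
\begin{equation}
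\partial_s^k\,z^{s+1}\big|_{s=n}\longmapsto
\partial_s^k\,\frac{e^{\pi is}\sigma^s}{\Gamma(s+1)}\Big|_{s=n}\qquad(n\in\ZZ,\ k\geq 0).
\end{equation}
This map is $D$-linear and surjective, commutes with $N$, and has kernel $\CC[z^{-1}]$. Since $N$ kills this kernel, $N\beta^{-1}$ is a well-defined $D$-linear map, and so it preserves the solutions of $\mathcal I$. It remains to take for $\mathcal L$ the inverse of the map $y\mapsto\beta(zy)$ on $\CC[[z]][\log z]$.
\end{proof}

\section{The largest Jordan block and canonical decompositions}\label{sec:3}

We still assume only that $f$ is admissible.

\begin{proposition}\label{prp:main}
There exists $u_0\in\wh V\cap\CC[[\sigma]][\log\sigma]$ such that $N^du_0=\wh G$.
\end{proposition}

\begin{proof}
For $\sigma>0$, integration against $e^{-\sigma f}$ over $\RR_{>0}^d$ is well defined on $\mathcal G$. Hence $u(\sigma)=\int_{\RR_{>0}^d}e^{-\sigma f}\omega$ belongs to $\wh V$. For $\operatorname{Re}s>0$ its Mellin transform is $\Gamma(s)\zeta(s)$, where $\zeta(s)=\int_{\RR_{>0}^d}f^{-s}\omega$.

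We compute $\zeta(s)$ by a partition of unity on the non-negative part of a smooth toric compactification whose fan refines the dual fan of the Newton polytope. In each chart we have $f=y^{-\nu}h(y)$, where all $\nu_i$ are positive and the polynomial $h$ is positive on $\RR_{\geq 0}^d$. The contribution of this chart is
\begin{equation}
\int_{\RR_{>0}^d}y^{s\nu}h(y)^{-s}\chi(y)\,\frac{dy_1\cdots dy_d}{y_1\cdots y_d},
\end{equation}
where the cut-off function $\chi$ is equal to $1$ near $y=0$. Its poles have order at most $d$. At $s=-n$, the coefficient of $(s+n)^{-d}$ is the coefficient of $y^{n\nu}$ in $h^n$ divided by $\nu_1\cdots\nu_d$, that is, $a_n/(\nu_1\cdots\nu_d)$.

The residue of $\Gamma(s)$ at $s=-n$ is $(-1)^n/n!$. So the part of $u$ with integral exponents lies in $\CC[[\sigma]][\log\sigma]$ and has degree $d$ in $\log\sigma$, and its leading coefficient is a non-zero multiple of $\wh G$. This part again belongs to $\wh V$, and we take for $u_0$ a suitable multiple of it.
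\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Proposition \ref{prp:main} and Lemma \ref{lem:laplace} we have $G\in N^{d-1}V$. By Theorem \ref{thm:hodge} (iii), $N^{d-1}$ has rank one on $V$, and $\MM$ is the only irreducible summand of $\VV$ on which $N^{d-1}\neq 0$. Hence the intersection form is non-degenerate on $\MM$. As $L$ is Fuchsian, it is equivalent to $L^*$.

Let $y_1,\ldots,y_q$ be a basis of $V$. We regard the intersection form as a monodromy invariant tensor $\Theta=\sum_i\tilde y_i\otimes y_i\in V\otimes V$, and set $\theta=z\partial_z$. Then $\sum_i\tilde y_i\,\theta^jy_i$ is the intersection product of $w\omega_w$ with its $j$-th derivative. By Griffiths transversality it vanishes for $j<d-1$.

Let us show that it does not vanish for $j=d-1$. Let $\varepsilon\in V^*$ be the coefficient of $z^0(\log z)^0$. By Proposition \ref{prp:simple} (iii), the constant term of $\sum_i\tilde y_i\,\theta^{d-1}y_i$ is $\Theta(\varepsilon,\varepsilon N^{d-1})$. The bilinear form $(\lambda,\mu)\mapsto\Theta(\lambda,\mu N^{d-1})$ on $V^*$ has rank one. By the invariance of $\Theta$, its left and right kernels are both equal to $\{\lambda\mid\lambda N^{d-1}=0\}$. Since $\varepsilon(G)=1$, the element $\varepsilon$ is not in this kernel, and so the constant term is non-zero.

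Now consider \eqref{eq:euclid}. Since $L$ is irreducible, $L_k$ is a rational function. Set $K_0=0$, $K_1=1$ and $K_{i+1}=K_{i-1}-U_iK_i$. By induction, $L_i=K_iL_1$ on $V$ and $\ord K_i=q-\ord L_{i-1}$ for $1\leq i\leq k$. Thus $K=L_k^{-1}K_k$ maps the solutions of $L^*$ onto $V$, and $\ord K=q-\ord U_k$.

By variation of constants, there is a basis $y_1^*,\ldots,y_q^*$ of solutions of $L^*$ such that $\sum_i(\theta^ay_i^*)(\theta^by_i)$ is zero for $a+b<q-1$ and non-zero for $a+b=q-1$, and such that $\sum_iy_i^*\otimes y_i$ is monodromy invariant. Therefore the least $j$ for which $\sum_i(Ky_i^*)\,\theta^jy_i\neq 0$ is $q-1-\ord K=\ord U_k-1$. By Schur's lemma, $\sum_iKy_i^*\otimes y_i$ is a non-zero multiple of $\Theta$. So this least $j$ is $d-1$.
\end{proof}

\section{Separation of variables for the fcc lattice}\label{sec:4}

From now on $f$ is given by \eqref{eq:fcc}. Set $p_1=\sum c_i$ and $p_2=\sum c_i^2$. The constructions of this section come from the identity
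\begin{equation}\label{eq:HS}
\frac{\eta^2}{2\sigma}+\sum_{i=1}^d\Big(\eta c_i+\frac{\sigma c_i^2}{2}\Big)=\frac{(\eta+\sigma p_1)^2}{2\sigma}-\sigma f.
\end{equation}
On $R=\CC[\sigma^{\pm1},\eta,c_1,\ldots,c_d]$ we consider the operators
\begin{gather}
\delta_0=\partial_\eta+\frac{\eta}{\sigma}+p_1,\qquad
\delta_i=(c_i^2-1)(\partial_{c_i}+\eta+\sigma c_i)+c_i\quad(1\leq i\leq d),\\
\nabla=\partial_\sigma-\frac1{2\sigma}-\frac{\eta^2}{2\sigma^2}+\frac{p_2}{2}.
\end{gather}
The group $\mathfrak S_d\times\{\pm1\}$ acts on $R$ by permuting the $c_i$ and by changing the sign of $(\eta,c)$. Let $H$ be the space of coinvariants of this group in $R/\sum_{i=0}^d\delta_iR$. The operator $\nabla$ commutes with the $\delta_i$ and with the group, so it makes $H$ a $D$-module in the variable $\sigma$.

\begin{lemma}\label{lem:H}
There is a $D$-linear surjection $\mathcal G[\sigma^{-1}]\to H$ which sends $[\omega]$ to $1$.
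\end{lemma}

\begin{proof}
We send $g\omega$ to the average of $g$ under the inversions $x_i\mapsto x_i^{-1}$, which is a polynomial in $c$. The image of a relation of $\mathcal G$ is a sum of elements
\begin{equation}
c_ih+(c_i^2-1)\big(\partial_{c_i}-\sigma(p_1-c_i)\big)h=\delta_ih-\sigma\delta_0\big((c_i^2-1)h\big),
\end{equation}
with $h$ independent of $\eta$. For such $h$ we also have
$\nabla h+\frac12\delta_0\big((\eta/\sigma-p_1)h\big)=\partial_\sigma h-fh$.
Hence the map is well defined and $D$-linear. It is surjective because $\delta_0$ allows us to lower the degree in $\eta$.
\end{proof}

By Theorem \ref{thm:fourier}, $H$ is a connection on $\CC^*$ with a regular singularity at $\sigma=0$. Let $S$ be the space of its solutions near $\sigma=0$. It contains all $D$-linear maps $H\to\CC((\sigma))[\log\sigma]$. Denote by $\rho$ the number of pairs $(r,a)$ which satisfy \eqref{eq:pairs}, so that
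\begin{equation}\label{eq:rho}
\rho=\sum_{0\leq r\leq d,\ r\neq 1}\Big(\Big\lfloor\frac{d-r}2\Big\rfloor+1\Big)
=d+\Big\lfloor\frac{(d-2)^2}4\Big\rfloor+\Big\lfloor\frac d2\Big\rfloor .
\end{equation}

\begin{proposition}\label{prp:bound}
We have $\dim S\leq\rho$.
\end{proposition}

\begin{proof}
For a single variable $c$, the cokernel of $(c^2-1)(\partial_c+\eta+\sigma c)+c$ is free over $\CC[\sigma^{\pm1},\eta]$ with basis $v_0=1$, $v_1=\eta+\sigma c$, $v_2=cv_1$. On it $\partial_\eta+c$ acts by
\begin{equation}
v_0\mapsto(v_1-\eta v_0)/\sigma,\qquad v_1\mapsto v_0+v_2,\qquad v_2\mapsto v_1.
\end{equation}
Let $\eta,v_1$ be odd and $v_0,v_2$ even. Then $H$ is the even part of the cokernel of
\begin{equation}
\delta_0=\partial_\eta+\frac{(1-r)\eta}{\sigma}+\frac1\sigma v_1\partial_{v_0}+v_0\partial_{v_1}+A,
\qquad A=v_2\partial_{v_1}+v_1\partial_{v_2},
\end{equation}
acting on the forms of degree $d$ in $v_0,v_1,v_2$ with coefficients in $\CC[\sigma^{\pm1},\eta]$. Here $r$ stands for the degree in $v_0$. There are exactly $\rho$ even monomials in $v_0,v_1,v_2$ with $r\neq1$. We show that they generate $H$, by induction on the degree $k$ in $\eta$.

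A term with $r\neq 1$ and $k\geq1$ can be reduced to lower degree by means of $(1-r)\eta/\sigma$. So it suffices to eliminate the terms of degree $k$ with $r=1$, modulo terms of degree $k$ with $r\neq1$ and terms of lower degree. Let $h$ be a form of degree $d-1$ in $v_1,v_2$. Then $\delta_0(\eta^kv_0h)$ eliminates $\eta^kv_0Ah$. The monomials in $v_1+v_2$ and $v_1-v_2$ are eigenvectors of $A$ with the eigenvalues $d-1,d-3,\ldots,1-d$. If $d$ is even, $A$ is invertible and we are done.

If $d$ is odd, the kernel of $A$ is spanned by $h_0=(v_1^2-v_2^2)^{(d-1)/2}$, and it remains to eliminate $\eta^kv_0h_0$ for even $k$. The element
\begin{equation}
\delta_0\big(\eta^{k+1}v_0h_0-\eta^kv_1h_0+\sigma\eta^kv_0^2\partial_{v_1}h_0\big)
\end{equation}
has degree $k$ in $\eta$, and its part of degree $k$ with $r=1$ is $\eta^kv_0(k+v_1\partial_{v_1})h_0$. The form $(v_1\partial_{v_1}-v_2\partial_{v_2})h_0$ is a sum of eigenvectors of $A$ with the eigenvalues $\pm2$. Hence $(k+v_1\partial_{v_1})h_0$ is congruent to $(k+\frac{d-1}2)h_0$ modulo the image of $A$. This coefficient is non-zero, which completes the proof.
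\end{proof}

To construct elements of $S$, let $\varphi_1,\ldots,\varphi_d$ be solutions of the system
\begin{equation}\label{eq:system}
\partial_\sigma\varphi=\tfrac12\partial_\eta^2\varphi,\qquad
(\eta+\sigma\partial_\eta)(\partial_\eta^2-1)\varphi+\partial_\eta\varphi=0.
\end{equation}
Define a $\CC[\sigma^{\pm1}]$-linear map $\Psi$ on $R$ by
\begin{equation}\label{eq:Psi}
\Psi(\eta^kc_1^{n_1}\cdots c_d^{n_d})=\sigma^{-1/2}e^{\eta^2/2\sigma}\,\eta^k\prod_{i=1}^d\partial_\eta^{n_i}\varphi_i .
\end{equation}
By \eqref{eq:system} we have $\Psi\delta_i=0$ for $i\geq1$, $\Psi\delta_0=\partial_\eta\Psi$ and $\Psi\nabla=\partial_\sigma\Psi$. So we obtain a solution of $H$ if we average over $\mathfrak S_d\times\{\pm1\}$, apply $\Psi$, and then apply an integration in $\eta$ which kills derivatives. Note also that \eqref{eq:system} is satisfied by the heat flow $e^{\sigma\partial_\eta^2/2}b$ of any solution $b$ of the Bessel equation
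\begin{equation}\label{eq:bessel}
(\partial_\eta\,\eta\,\partial_\eta-\eta)b=0.
\end{equation}

\section{Jordan blocks and local exponents at the origin}\label{sec:5}

In this section we construct a basis of $S$. It consists of two kinds of solutions, which come from the regions $|\eta|\sim\sqrt\sigma$ and $|\eta|\sim1$. Set $m=\lfloor d/2\rfloor-1$.

We begin with the first region. Let $g(t)=(2\pi)^{-1/2}e^{-t^2/2}$ and $F(t)=\int_{-\infty}^tg$, and let $I_0,K_0$ be the modified Bessel functions. On the real line, \eqref{eq:bessel} has the distribution solutions
\begin{equation}
b_\pm=I_0(\eta)\,\mathbf 1_{\pm\eta>0},\qquad b_0=b_++b_-,\qquad b_\infty=-2K_0(|\eta|),
\end{equation}
and $b_\infty-I_0(\eta)\log\eta^2$ is an even entire function. In the variable $t=\eta/\sqrt\sigma$, their heat flows are
\begin{equation}
\varphi_\bullet=\int_\RR b_\bullet(\sqrt\sigma\,v)\,g(t-v)\,dv\qquad(\bullet=+,-,0,\infty).
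\end{equation}
We expand them in powers of $\sigma$ and $\log\sigma$. Only $\varphi_\infty$ involves $\log\sigma$, and $N\varphi_\infty=\varphi_0$. The coefficients and their derivatives have polynomial growth on $\RR$. Those of $\varphi_0$ are polynomials, and those of $\varphi_\pm$ are bounded by a polynomial times $g(t)$ as $t\to\mp\infty$.

Since $\sigma^{-1/2}e^{\eta^2/2\sigma}d\eta$ is a constant multiple of $dt/g(t)$, we can integrate \eqref{eq:Psi} term by term in the following two cases.
\begin{enumerate}
\item All $d$ factors are $\varphi_0$, and $t$ runs over $i\RR$. We denote this solution by $\Lambda_*$. By \eqref{eq:HS}, we can normalize it so that $\Lambda_*(1)=\wh G$.
\item For $1\leq j\leq m$, we take $j+1$ factors $\varphi_+$, $j+1$ factors $\varphi_-$ and $d-2j-2$ factors $\varphi_\infty$, and $t$ runs over $\RR$. We denote this solution by $\Lambda_j$ and set $u_j=\Lambda_j(1)$.
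\end{enumerate}
On even elements of $R$ only integral powers of $\sigma$ occur. For all these solutions we have
\begin{equation}\label{eq:inner}
\Lambda(\eta^{2k})\in\sigma^k\,\CC[[\sigma]][\log\sigma]\qquad(k\geq0).
\end{equation}
By (i), the element $1\in H$ is non-zero. By Lemma \ref{lem:H} it generates a copy of the simple module $M$. Hence evaluation at $1$ is a surjection $S\to\wh V$.

By (ii) we have $N^{d-2j-1}u_j=0$, and $N^{d-2j-2}u_j$ is a non-zero multiple of
\begin{equation}
J_j(\sigma)=\int_\RR(\varphi_+\varphi_-)^{j+1}\varphi_0^{\,d-2j-2}\,\frac{dt}{g(t)}\in\CC[[\sigma]].
\end{equation}
The following result is the key to Theorem \ref{thm:1}.

\begin{proposition}\label{prp:key}
There exist $y_0=\wh G,y_1,\ldots,y_m\in\QQ[[\sigma]]$ such that $y_j$ has order exactly $j$ and
\begin{equation}
\operatorname{span}(\wh G,J_1,\ldots,J_j)=\operatorname{span}(y_0,y_1,\ldots,y_j)\qquad(0\leq j\leq m).
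\end{equation}
\end{proposition}

\begin{proof}
The functions $h_k=\int_0^\infty v^kg(t-v)dv$ satisfy $h_0=F$, $h_1=tF+g$ and $h_{k+1}=th_k+kh_{k-1}$ for $k\geq 1$. Hence
\begin{equation}
\varphi_+=\varphi_0F+\psi g
\end{equation}
for a series $\psi$ without constant term. For $n\geq1$, the coefficient of $\sigma^n$ in $\varphi_0$ is an even polynomial in $t$ of degree $2n$, and that in $\psi$ is an odd polynomial of degree $2n-1$. Both have the leading coefficient $4^{-n}(n!)^{-2}$, which is the coefficient of $\eta^{2n}$ in $I_0(\eta)$.

We treat $J_j$ and $\wh G$ together. For $J_j$ take the polynomial $Q(x)=(x(1-x))^{j+1}$ and the path $\RR$. For $\wh G$ take $Q=1$ and the path $i\RR$. Up to a non-zero constant, the series in question is
\begin{equation}\label{eq:taylor}
\int\varphi_0^d\,Q\Big(\frac{\varphi_+}{\varphi_0}\Big)\frac{dt}g
=\sum_{r=0}^d\frac1{r!}\int\varphi_0^{d-r}\psi^r\,g^{r-1}Q^{(r)}(F)\,dt .
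\end{equation}
Its coefficients are combinations of the numbers
\begin{equation}
[k,r]=\int t^kg^{r-1}Q^{(r)}(F)\,dt\qquad(k,r\geq0,\ k+r\text{ even}).
\end{equation}
All these integrands decrease rapidly. On $\RR$, for $r=0,1$, this is because $Q$ has multiple zeros at $0$ and $1$. Integration by parts gives
\begin{equation}\label{eq:parts}
k\,[k-1,r]-(r-1)\,[k+1,r]+[k,r+1]=0.
\end{equation}
In particular $[0,2]=0$. Set $E_0=[0,0]$ and $E_n=[0,2n+2]$ for $n\geq1$. We define the level of $[k,r]$ to be $(k+r)/2$ if $r\leq1$, and $(k+r)/2-1$ if $r\geq2$. By \eqref{eq:parts}, each number of level $n$ is a combination of $E_0,\ldots,E_n$ whose rational coefficients depend neither on $Q$ nor on the path. For $n\geq1$, modulo numbers of lower level we have
\begin{equation}\label{eq:reduce}
[2n,0]\equiv-[2n-1,1]=\frac{[2n,2]}{2n}\equiv\frac{E_n}{2n\cdot(2n)!}.
\end{equation}

Now consider the coefficient of $\sigma^n$ in \eqref{eq:taylor}. The coefficient of $\sigma^n$ in $\varphi_0^{d-r}\psi^r$ has degree at most $2n-r$ in $t$. So the terms with $r\geq2$ have level at most $n-1$. Let $\alpha_n$ and $\beta_n$ be the coefficients of $\eta^{2n}$ in $I_0^d$ and $I_0^{d-1}$ respectively. For $n\geq1$, the part of level $n$ is
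\begin{equation}
\alpha_n[2n,0]+(\alpha_n-\beta_n)[2n-1,1]\equiv\frac{\beta_n}{2n\cdot(2n)!}\,E_n
\end{equation}
by \eqref{eq:reduce}. Since $\beta_n>0$, the series \eqref{eq:taylor} is equal to $\sum_nE_ny_n(\sigma)$, where $y_n\in\QQ[[\sigma]]$ has order exactly $n$ and depends only on $d$ and $n$.

For $Q=1$ we have $E_n=0$ for all $n\geq1$, and hence $y_0=\wh G$. For $J_j$ the polynomial $Q$ has degree $2j+2$. Hence $E_n=0$ for $n>j$, and
$E_j=\pm(2j+2)!\int_\RR g^{2j+1}dt\neq0$. The assertion follows.
\end{proof}

In particular $\wh G,J_1,\ldots,J_m$ are linearly independent. They are, up to constants, the last non-zero members of the chains $(N^iu_j)_{i\geq0}$ for $0\leq j\leq m$. Hence the elements
\begin{equation}\label{eq:chains}
N^iu_0\quad(0\leq i\leq d),\qquad N^iu_j\quad(1\leq j\leq m,\ 0\leq i\leq d-2j-2)
\end{equation}
of $\wh V$ are linearly independent. Their number is $d+1+\lfloor(d-2)^2/4\rfloor=\rho-m$. The second region will show that the remaining solutions contribute nothing to the monodromy.

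\begin{proposition}\label{prp:outer}
The monodromy $\wh\Phi$ is unipotent, and $N\wh V$ is spanned by the elements \eqref{eq:chains} with $i\geq1$.
\end{proposition}

\begin{proof}
For $\eta>0$ we have
\begin{equation}
\sqrt{2\pi}\,\varphi_-=\sigma^{1/2}e^{-\eta^2/2\sigma}\int_0^\infty I_0(\sigma v)\,e^{-\sigma v^2/2}e^{-\eta v}\,dv .
\end{equation}
Expanding the integral in $\sigma$ for fixed $\eta$, we get a formal solution $\varphi_1=\sigma^{1/2}e^{-\eta^2/2\sigma}\chi$ of \eqref{eq:system}, where $\chi=\eta^{-1}+O(\sigma)\in\CC[\eta^{-1}][[\sigma]]$.

Consider the differential ring $\CC[\eta^{\pm1}][b,b']$ with $b''=b-b'/\eta$, and let $\mathcal B$ be its part of degree $d-1$ in $b,b'$. For $i\geq2$ take $\varphi_i=\sum_n(\sigma/2)^nb^{(2n)}/n!$. Then $\Psi$ takes values in $\mathcal B((\sigma))$, and
\begin{equation}
\Psi(\eta^{2k})=\eta^{2k-1}b^{d-1}+O(\sigma).
\end{equation}
By \cite[Section 4]{FSY}, the classes of $\eta^{2k-1}b^{d-1}$ ($0\leq k\leq m$) are linearly independent in $\mathcal B/\partial_\eta\mathcal B$. In the coordinate $\eta^2/4$, they give the standard basis of the de Rham cohomology of the $(d-1)$-st symmetric power of the Kloosterman connection. Composing $\Psi$ with suitable linear forms on $\mathcal B/\partial_\eta\mathcal B$, we obtain $\Lambda'_1,\ldots,\Lambda'_m\in S$ with values in $\CC((\sigma))$ such that
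\begin{equation}\label{eq:outer}
\big(\Lambda'_l(\eta^{2k})\big)_{1\leq k,l\leq m}=\id+O(\sigma).
\end{equation}

Choose $\Lambda_0$ in the unipotent part of $S$ with $\Lambda_0(1)=u_0$. We claim that the $\rho$ solutions
\begin{equation}
N^i\Lambda_0\ \ (0\leq i\leq d-1),\quad N^i\Lambda_j\ \ (1\leq j\leq m,\ 0\leq i\leq d-2j-2),\quad\Lambda_*,\quad\Lambda'_1,\ldots,\Lambda'_m
\end{equation}
are linearly independent. Take a linear relation among them. First we apply $N$ and evaluate at $1$. By the independence of \eqref{eq:chains}, the coefficients of the $N^i\Lambda_0$ vanish. Next we evaluate at $\eta^{2k}$ for $1\leq k\leq m$. By \eqref{eq:inner} and \eqref{eq:outer}, the coefficients of the $\Lambda'_l$ vanish. Finally, evaluation at $1$ shows that the remaining coefficients vanish, since $\Lambda_*(1)=N^du_0$.

By Proposition \ref{prp:bound}, these solutions form a basis of $S$. All of them lie in the unipotent part, and $N$ kills $\Lambda_*$ and the $\Lambda'_l$. As $S\to\wh V$ is surjective, the proposition follows.
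\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:laplace}, Proposition \ref{prp:outer} and \eqref{eq:ranks}, we have $V=\mathcal L(N\wh V)$. Set $n=\lfloor(d-3)/2\rfloor$, $\lambda_0=d$ and $\lambda_j=d-2j-2$ for $1\leq j\leq n$. Then the monodromy of $V$ is unipotent, with Jordan blocks of the sizes $\lambda_0>\lambda_1>\cdots>\lambda_n$. By Proposition \ref{prp:key},
\begin{equation}\label{eq:socle}
\operatorname{Ker}N\cap N^{\lambda_j-1}V=\operatorname{span}(\mathcal Ly_0,\ldots,\mathcal Ly_j),
\end{equation}
and $\mathcal Ly_j$ has order $j$.

Let $V^j\subset V$ be the subspace of solutions of order at least $j$, so that $V^0=V$. By the method of Frobenius, the multiplicity of the exponent $j$ is $\dim V^j/V^{j+1}$. Assume by induction that the Jordan blocks of $N$ on $V^j$ have the sizes $\lambda_j,\ldots,\lambda_n$, and take $y\in V^j$ with $N^{\lambda_j-1}y\neq0$. By \eqref{eq:socle}, $N^{\lambda_j-1}y$ is a multiple of $\mathcal Ly_j$ and so has order exactly $j$. Hence $y,Ny,\ldots,N^{\lambda_j-1}y$ are independent modulo $V^{j+1}$.

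On the other hand, $V^j/V^{j+1}$ embeds into the space of polynomials in $\log z$ killed by $N^{\lambda_j}$. Therefore $\dim V^j/V^{j+1}=\lambda_j$ and $V^j=\CC[N]y\oplus V^{j+1}$. It follows that the Jordan blocks on $V^{j+1}$ have the sizes $\lambda_{j+1},\ldots,\lambda_n$. This completes the induction.
\end{proof}

\begin{example}
Let $d=7$. The exponents are $0,1,2$ with the multiplicities $7,3,1$. The coefficient of $\sigma^2$ in \eqref{eq:taylor} is
\begin{equation}
\tfrac1{64}\big(91[4,0]+210[2,0]+105[0,0]+25[3,1]+29[1,1]+2[2,2]\big).
\end{equation}
Reducing by \eqref{eq:parts}, we find $y_1=\frac38\sigma+\frac{55}{256}\sigma^2+\cdots$. In the variable $x=21z$, the solution $\mathcal Ly_1$ is therefore proportional to $x-\frac{55}{1008}x^2+\cdots$. This agrees with the solution $S_1$ of the equation guessed in \cite[Section 4]{ZHM}.
\end{example}

\section{Description of the singular points}\label{sec:6}

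Finally we prove Theorem \ref{thm:2}. Set $w_0=-(d-1)/2$. Let $\Omega=\CC$ if $d$ is even and $\Omega=\CC\setminus\{w_0\}$ if $d$ is odd. Let $W$ be the group generated by the permutations of the $x_i$, their inversions and the map $x\mapsto-x$. It preserves $f$, and it preserves $\omega$ up to sign.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item The critical values of $f$ on $T$ are the numbers $\xi(r,a)$. The critical points over $\Omega$ are non-degenerate. If $d$ is odd, they form at most $\rho-(d+1)/2$ orbits under $W$.
\item We can choose $X$ so that all critical points of $\mathcal Y\to\CC$ over $\Omega$ lie in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point is critical if and only if $c_i=\pm1$ or $c_i=p_1$ for every $i$. Let $r$ be the number of indices with $c_i\neq\pm1$, and let $a$ be the sum of the other $c_i$. Using $W$ we may assume that $a\geq0$. Then $(1-r)p_1=a$.

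If $r\neq1$, the pair $(r,a)$ determines the orbit, and the critical value is $\xi(r,a)$. Conversely, for each pair \eqref{eq:pairs} we get a critical point with this value by setting $r$ of the $c_i$ equal to $a/(1-r)$. If $r=1$, then $d$ is odd and the critical value is $w_0=\xi(0,1)$. The same conclusion holds if $p_1=\pm1$.

In all other cases the Hessian is non-degenerate. Indeed, the indices with $c_i=\pm1$ give diagonal entries proportional to $p_1-c_i\neq0$. In the local coordinates $c_i$, the other indices give the $r\times r$ block with zeros on the diagonal and ones elsewhere, which is invertible for $r\neq1$. Finally, for odd $d$ there are $(d+1)/2$ pairs \eqref{eq:pairs} with $a=|r-1|$, and all of them have $\xi(r,a)=w_0$.

(ii) Consider the smooth projective toric variety whose fan is cut out by the hyperplanes $\nu_i=0$ and $\nu_i=\pm\nu_j$. Up to permutations, inversions and constant factors, the polynomials attached to the proper faces of the Newton polytope of $f-w$ are
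\begin{equation}
\sum_{1\leq i<j\leq k}x_ix_j,\qquad x_1(x_2+\cdots+x_k)\qquad(2\leq k\leq d),\qquad x_1(c_2+\cdots+c_d).
\end{equation}
The first two define smooth hypersurfaces in the torus. The last one, which belongs to a facet, is singular only where $c_2,\ldots,c_d$ are $\pm1$ and have sum zero. This requires $d$ to be odd. Near such a point, with $v=x_1^{-1}$, the closure of $\{f=w\}$ is defined by
\begin{equation}
(1+v^2)\sum_{i\geq2}c_i+2v\Big(\sum_{2\leq i<j}c_ic_j-w\Big)=0.
\end{equation}
The derivative in $v$ at this point is $2(w_0-w)$. Hence for $w\in\Omega$ the closure of $\{f=w\}$ is smooth along the boundary. We obtain $X$ by modifying the closure of the graph of $f$ only over $\PP^1\setminus\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $X$ as in Lemma \ref{lem:crit}. Away from the values $\xi(r,a)$ the family $Y_w$ is smooth and projective, so the periods of $\omega_w$ are holomorphic there.

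Let $\xi\in\Omega$ be a critical value and assume that $\Phi_\xi=\id$. Then the minimal extension $M$ has no singularity at $\xi$. The function $h(w)=\int_{Y_w}|\omega_w|^2$ is the value of a flat Hermitian form on a section of $M$, so it is real analytic near $\xi$. Take a cut-off function $\chi$ with small support and $\chi(\xi)=1$. With a suitable normalization of the area element $dA$, for $\lambda>0$ we have
\begin{equation}
\int_\CC\chi(w)h(w)e^{i\lambda\operatorname{Re}(w-\xi)}\,dA
=\int_{\mathcal Y}\chi(f)\,e^{i\lambda\operatorname{Re}(f-\xi)}\,|\omega|^2 .
\end{equation}
The left hand side decreases rapidly as $\lambda\to\infty$. On the right hand side, the critical points of the phase are non-degenerate of signature zero, and $|\omega|^2$ is positive at each of them. By the stationary phase formula, this side is asymptotic to $C\lambda^{-d}$ with $C>0$. This is a contradiction.

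It remains to treat $w_0$ when $d$ is odd. For $\xi\in\Omega$, by the Picard-Lefschetz formula, the variations of the periods of $\omega_w$ around $\xi$ are combinations of the periods over the vanishing cycles. Critical points in one $W$-orbit give the same period up to sign. So by Lemma \ref{lem:crit} (i),
\begin{equation}
\sum_{\xi\in\Omega}\rk(\Phi_\xi-\id)\leq\rho-\frac{d+1}2 .
\end{equation}
On the other hand, \eqref{eq:chains} shows that $\dim\wh V\geq\rho-m=\rho-(d-3)/2$. By \eqref{eq:ranks} we conclude that $\rk(\Phi_{w_0}-\id)\geq2$.
\end{proof}

\end{document}
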